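\documentclass[reqno]{amsart}
\usepackage{amssymb}
\def\R{\mathbb R}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Location, rate and uniqueness of blowup]{Location, rate and uniqueness of blowup for integral equations on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the positive solutions of
\[
f^{q-1}(x)=\int_\Omega\frac{f(y)}{|x-y|^{n-\alpha}}dy,\quad x\in\overline\Omega,
\]
as $q\to\frac{2n}{n+\alpha}$ from the subcritical side, for every $n\ge1$ and $\alpha>0$, $\alpha\ne n$. On a bounded Lipschitz domain, with no assumption on the energy, every blowup sequence consists of exactly one bubble. The blowup point is a critical point of $\Phi(x)=\int_{\R^n\setminus\Omega}|x-y|^{-2n}dy$, and we compute the exact blowup rate. Extremal energy solutions blow up at a minimum point of $\Phi$, on any bounded open set. Conversely, each nondegenerate critical point of $\Phi$ carries exactly one blowup family. As a consequence, on every bounded convex domain the slightly subcritical equation has exactly one positive solution. Examples show that the classification fails on rough domains and, for $\alpha<n$, on the supercritical side.
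\end{abstract}

\keywords{Blowup analysis, Integral equation, Hardy-Littlewood-Sobolev inequality, Moving spheres, Uniqueness}
\subjclass[2020]{45G05, 35B09, 35B44}
\maketitle

\section{Introduction}
Let $n\ge1$, $\alpha>0$, $\alpha\neq n$, and let $\Omega\subset\R^n$ be bounded and open. This paper is about the equation
\[
f^{q-1}(x)=\int_\Omega\frac{f(y)}{|x-y|^{n-\alpha}}dy,\quad f(x)>0,\quad x\in\overline\Omega,
\tag{$\mathcal P_q$}
\]
for $q$ near the critical exponent $q_\alpha:=\frac{2n}{n+\alpha}$. With $u=f^{q-1}$ and $\frac1p+\frac1q=1$ it becomes
\begin{equation}\label{eq}
u(x)=\int_\Omega\frac{u^{p-1}(y)}{|x-y|^{n-\alpha}}dy,\quad x\in\overline\Omega,
\end{equation}
with $p$ near $p_\alpha:=\frac{2n}{n-\alpha}$. Solutions are always positive and continuous on $\overline\Omega$, and are extended to $\R^n$ by the right hand side.

On smooth domains, subcritical extremal energy solutions were found by Dou and Zhu \cite{DZ} for $1<\alpha<n$, and by Dou, Guo and Zhu \cite{DGZ} for $\alpha>n$. Guo \cite{Guo} proved that these solutions blow up at one interior point as $q\to q_\alpha$, bounded them on one side by a multiple of a bubble, and found their profile away from that point. The location of the point is left open in \cite{Guo}, and neither the blowup rate nor other solutions are treated there. We know of no later work on these questions, and we answer them here.

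Put
\[
\tau:=(n-\alpha)(p_\alpha-p),\qquad s:=\frac{\alpha}{p-2}.
\]
In both ranges of $\alpha$, the subcritical side is $\tau>0$. The standard bubble and its energy are
\[
U(z):=\Big(1+\frac{|z|^2}{\ell^2}\Big)^{\frac{\alpha-n}2},\qquad
\ell:=\Big(\frac{\pi^{n/2}\Gamma(\frac\alpha2)}{\Gamma(\frac{n+\alpha}2)}\Big)^{-\frac1\alpha},\qquad
E:=\int_{\R^n}U^{p_\alpha}.
\]
The answers are expressed through
\[
\Phi(x):=\int_{\R^n\setminus\Omega}\frac{dy}{|x-y|^{2n}},\qquad
A:=\frac{2n\ell^{2n}}{E}=\frac{2n\ell^n\Gamma(n)}{\pi^{n/2}\Gamma(\frac n2)}.
\]
Given solutions $u_k$ with exponents $p_k\to p_\alpha$, let $x_k$ be a maximum point of $u_k$ on $\overline\Omega$ if $\alpha<n$, and a minimum point if $\alpha>n$. Set $\mu_k:=u_k(x_k)^{-1/s_k}$. We say that $u_k$ \emph{blows up at} $x_0$ if $\mu_k\to0$ and $x_k\to x_0$.

\subsection{For all positive solutions}

\begin{theorem}\label{T1}
Let $\Omega$ be a bounded Lipschitz domain and let $u_k$ be any solutions to \eqref{eq} with $\tau_k\to0$. If $\alpha<n$, assume $\tau_k\ge0$. Then, up to a subsequence, either $u_k$ converges in $C(\overline\Omega)$ to a solution with $p=p_\alpha$, or all of the following hold.

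{\rm(i)} $u_k$ blows up at an interior point $x_0\in\Omega$.

{\rm(ii)} We have
\begin{equation}\label{profile}
\mu_k^{\tau_k}\to1,\qquad u_k(x)=(1+o(1))\,u_k(x_k)\,U\Big(\frac{x-x_k}{\mu_k}\Big)\quad\text{uniformly in }\R^n.
\end{equation}

{\rm(iii)} $\nabla\Phi(x_0)=0$, and
\begin{equation}\label{rate}
\lim_{k\to\infty}\tau_k\mu_k^{-n}=\lim_{k\to\infty}\tau_k\,u_k(x_k)^{p_\alpha}=A\,\Phi(x_0).
\end{equation}
In particular $\tau_k>0$ for large $k$.
\end{theorem}

Formula \eqref{profile} contains the pointwise bounds of \cite{Guo} and the limit $u_k(x_k)u_k(x)\to\ell^{n-\alpha}|x-x_0|^{\alpha-n}$ found there. Taking $\tau_k=0$, we see that the set of solutions to the critical equation is compact.

For the Dirichlet problem $-\Delta u=u^{p-1}$, the location and rate for low energy solutions are due to Han \cite{Han} and Rey \cite{Rey}, with the Robin function in place of $\Phi$; see \cite{DIS} for the fractional Dirichlet problem. The Dirichlet problem also admits solutions with several bubbles \cite{BLR}. Equation \eqref{eq} does not. In this respect it resembles the Nirenberg problem with a flat positive curvature function \cite{Li95,JLX}. Here, however, the curvature function is $\mathbf 1_\Omega$, and the main difficulty is at $\partial\Omega$, where it jumps. The boundary argument of \cite{Guo} uses exterior balls. We replace it by a reverse H\"older inequality on $\partial\Omega$ (Lemma \ref{Lbd}).

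\subsection{For extremal energy solutions}
For $f\ge0$ let
\[
Q_q(f):=\Big(\int f^q\Big)^{-2/q}\iint\frac{f(x)f(y)}{|x-y|^{n-\alpha}}dxdy .
\]
We call $u$ an \emph{extremal energy solution} if $f=\mathbf 1_\Omega u^{p-1}$ maximizes $Q_q$ (for $\alpha<n$), or minimizes it (for $\alpha>n$), among functions vanishing outside $\Omega$. For these solutions no regularity of $\Omega$ is needed.

\begin{theorem}\label{T2}
Let $\Omega$ be any bounded open set and let $u_k$ be extremal energy solutions with $\tau_k\to0^+$. Then, up to a subsequence, $u_k$ blows up at a point $x_0$ with
\[
\Phi(x_0)=\min_{\overline\Omega}\Phi,
\]
and \eqref{profile} and \eqref{rate} hold.
\end{theorem}

This is the counterpart of the theorem of Flucher and Wei \cite{FW} that was asked for in \cite{Guo}. Note that $\Phi$ does not depend on $\alpha$. Its minimum points belong to the family of generalized centers studied by O'Hara \cite{OH}, who proved their uniqueness for convex bodies.

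\subsection{The converse}

\begin{theorem}\label{T3}
Let $\Omega$ be a bounded Lipschitz domain.

{\rm(i)} Let $V\Subset\Omega$ be open, with $\nabla\Phi\ne0$ on $\partial V$ and $\deg(\nabla\Phi,V,0)\ne0$. Then there are solutions $u_\tau$, for all small $\tau>0$, such that every sequence $u_{\tau_k}$ with $\tau_k\to0$ has a subsequence blowing up in $V$.

{\rm(ii)} If two sequences of solutions with the same $\tau_k\to0^+$ blow up at the same nondegenerate critical point of $\Phi$, then they coincide for large $k$.

{\rm(iii)} Suppose that all critical points of $\Phi$ are nondegenerate and that \eqref{eq} has no solution for $p=p_\alpha$ (which is the case if $\Omega$ is star-shaped). Then for small $\tau>0$ the number of solutions equals the number of critical points of $\Phi$.

{\rm(iv)} If $\Omega$ is convex, then \eqref{eq} has exactly one solution for each small $\tau>0$.
\end{theorem}

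Neither hypothesis of Theorem \ref{T1} can be dropped.

\begin{theorem}\label{T4}
Let $n\ge2$.

{\rm(i)} There is a bounded domain on which, for every $\alpha\ne n$, some solutions with $\tau_k\to0^+$ blow up at a boundary point.

{\rm(ii)} If $\alpha<n$ and $\Omega=\{1<|x|<3\}$, there are solutions with $\tau_k\to0^-$ consisting of two bubbles, which concentrate at the boundary points $\pm e_1$.
\end{theorem}

Supercritical two-bubble solutions of the Dirichlet problem, with interior concentration, were constructed in \cite{DFM}.

\subsection{Notation and known facts}
Write $Ig:=|\cdot|^{\alpha-n}*g$, so that $u=If$ with $f=\mathbf 1_\Omega u^{p-1}$. Positive constants $c,C$ may change from line to line, and the index $k$ is often dropped. We have
\[
(n-\alpha)p=2n-\tau,\qquad s(p-1)=s+\alpha,\qquad sp=n+\frac\tau{p-2}.
\]
We use four standard facts.

\smallskip
(F1) (\cite{CLO}, \cite[Theorems 1.1 and 1.5]{Li04}.) The positive continuous solutions of $v=I(v^{p_\alpha-1})$ in $\R^n$ are the functions $t^{\frac{n-\alpha}2}U(t(z-\zeta))$, $t>0$, $\zeta\in\R^n$.

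(F2) (Sharp Hardy-Littlewood-Sobolev (HLS) inequality \cite{Lieb} and its reverse \cite{DZ15,NN}.) Let $F:=U^{p_\alpha-1}$ and $S:=Q_{q_\alpha}(F)=E^{-\alpha/n}$. Then $Q_{q_\alpha}\le S$ if $\alpha<n$, and $Q_{q_\alpha}\ge S$ if $\alpha>n$. Equality holds only for multiples of translates and dilates of $F$.

(F3) Identify $\R^n\cup\{\infty\}$ with $\mathbb S^n$ by $Y(z):=(2\ell z,\ell^2-|z|^2)/(\ell^2+|z|^2)$. Then $d\omega:=E^{-1}U^{p_\alpha}dz$ is the normalized surface measure, and $Th:=U^{-1}I(Fh)$ is the operator with kernel $c|Y-Y'|^{\alpha-n}$ and $T1=1$. Hence $T$ is compact on $L^1(\omega)$ and from $L^\infty$ to $C(\mathbb S^n)$. If $h_k$ is bounded and tends to $0$ in $\omega$-measure, then $Th_k\to0$ uniformly. By the Funk-Hecke formula, the eigenvalue of $T$ on spherical harmonics of degree $l$ is $\prod_{j=0}^{l-1}\frac{2j+n-\alpha}{2j+n+\alpha}$. It equals $1/(p_\alpha-1)$ exactly when $l=1$.

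(F4) The functions $Ig$ with $g\ge0$, $Ig(0)=1$ and $g\le C$ in $B_{2R}$ are bounded and equicontinuous in $B_R$. To see this, split the integral at $|y|=2R$; the outer part has gradient at most $C/R$.

\smallskip
If $u$ is a solution on $\Omega$, then $r^su(x+r\,\cdot)$ is a solution on $(\Omega-x)/r$. In particular,
\[
\Omega_k:=(\Omega-x_k)/\mu_k,\qquad v_k(z):=\mu_k^{s_k}u_k(x_k+\mu_kz),\qquad g_k:=\mathbf 1_{\Omega_k}v_k^{p_k-1}
\]
satisfy $v_k=Ig_k$, $v_k(0)=1$ and $0\le g_k\le1$. Thus $1\le C\mu_k^{-\alpha}$, so $\mu_k$ is bounded. If $\mu_k\ge c$, then $f_k$ is bounded, and the Arzel\`a-Ascoli theorem gives the first alternative of Theorem \ref{T1}. In proving that theorem we may therefore assume $\mu_k\to0$ and $x_k\to x_0\in\overline\Omega$. By (F4) and the Lipschitz condition, $g_k\ge c$ on a subset of $B_1$ of measure at least $c$. Hence
\begin{equation}\label{lower}
v_k\ge cU\quad\text{in }\R^n.
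\end{equation}
In Sections 2 and 3 we prove (i) of Theorem \ref{T1}, together with
\begin{equation}\label{upper}
v_k\le CU\quad\text{in }\R^n.
\end{equation}

\section{Blowup behaviour for $\alpha\in(0,n)$}

We begin with a Pohozaev identity, which holds for every $\alpha\neq n$. For $\alpha>1$ and $X=x$, compare \cite{DZ,DGZ}.

\begin{lemma}\label{Lpoh}
Let $\Omega$ be a bounded open set of finite perimeter, with outer normal $\nu$. Let $K>0$ be a Lipschitz function, and let $u=If$ be positive and continuous, where $f=\mathbf 1_\Omega Ku^{p-1}$. For a Lipschitz vector field $X$ put $D_X(x,y):=(X(x)-X(y))\cdot(x-y)/|x-y|^2$ and
\[
P(X):=\int_{\partial\Omega}Ku^pX\cdot\nu-\int_\Omega Ku^p\operatorname{div}X+\Big(n-\frac\tau2\Big)\iint D_X\frac{f(x)f(y)}{|x-y|^{n-\alpha}},
\]
the first integral being over the reduced boundary. Then $P(X)=\int_\Omega u^pX\cdot\nabla K$.
\end{lemma}

\begin{proof}
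Write $|x|^{\alpha-n}=W_1+W_2$, with $\|W_1\|_1$ small and $W_2$ locally Lipschitz. The differences $\Delta_hf=f(\cdot+h)-f$, $|h|\le1$, satisfy
\[
\|\Delta_hf\|_1\le C\|\Delta_hu\|_{L^1(\Omega)}+C|h|\le C\|W_1\|_1\|\Delta_hf\|_1+C'|h|.
\]
So $f\in BV$. Therefore $u\in W^{1,1}_{loc}$, and $u_\delta:=(|\cdot|^2+\delta^2)^{\frac{\alpha-n}2}*f\to u$ in $W^{1,1}_{loc}$ as $\delta\to0$. Symmetrizing $\int fX\cdot\nabla u_\delta$ in $x,y$ and using dominated convergence, we get
\[
\int_\Omega KX\cdot\nabla u^p=p\int fX\cdot\nabla u=-\frac{p(n-\alpha)}2\iint D_X\frac{f(x)f(y)}{|x-y|^{n-\alpha}}.
\]
Now apply the divergence theorem to the continuous $W^{1,1}_{loc}$ field $Ku^pX$.
\end{proof}

For translations and dilations the definition of $P$ reads
\begin{equation}\label{poh}
P(e_j)=\int_{\partial\Omega}Ku^p\nu_j,\qquad P(x-\xi)=\int_{\partial\Omega}Ku^p(x-\xi)\cdot\nu-\frac\tau2\int_\Omega Ku^p.
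\end{equation}
These vanish when $K=1$.

In the rest of this section $\alpha<n$ and $0\le\tau\le\alpha/2$, so that $p>2$ and $s\le\frac23(n-\alpha)$. The next lemma says that a bubble leaves very little mass outside its core. We use the moving spheres of Li \cite{Li04} in a local form, an idea familiar from Harnack type estimates \cite{CL,DY,JY}. The first step follows \cite{JLX}.

\begin{lemma}\label{Ltail}
Let $v_k=Ig_k$, $g_k=\mathbf 1_{D_k}v_k^{p_k-1}$, be any solutions on bounded open sets $D_k\supset B_{R_k}$, where $R_k\to\infty$ and $0\le\tau_k\to0$. Suppose that $v_k(0)=1$ and $v_k\le C_0$ in $B_{R_k'}$, where $R_k'\to\infty$. Then, along a subsequence,
\[
t_k(R):=\int_{|z|>R}\frac{g_k(z)}{|z|^{n-\alpha}}dz\le CR^{-n}\quad\text{for }1\le R\le R_k.
\]
\end{lemma}

\begin{proof}
By (F4) we may assume $v_k\to v_\infty$ locally uniformly. The contribution of $\{|y|>R\}$ to $v_k(z)$ is $(1+O(|z|/R))t_k(R)$. Hence $v_\infty=I(v_\infty^{p_\alpha-1})+b$ for a constant $b\ge0$. If $b>0$ the integral would diverge, so $v_\infty$ is a bubble by (F1).

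Let $v_\lambda(y):=(\lambda/|y|)^{n-\alpha}v(\lambda^2y/|y|^2)$, where $v=v_k$. Since $v_\infty(y/4)/v_\infty(y)\to4^{n-\alpha}$ as $|y|\to\infty$, we can fix $\Lambda\ge1$ such that, for large $k$,
\begin{equation}\label{fail}
v_\Lambda>v\quad\text{on }\{|y|=2\Lambda\}.
\end{equation}
As $t_k\le1$, it suffices to treat $4\Lambda\le R\le R_k$. For $0<\lambda\le\Lambda$ and $|y|>\lambda$, a change of variables gives
\begin{equation}\label{ms}
v(y)-v_\lambda(y)=\int_{|z|>\lambda}G(y,z)\Big[g(z)-\Big(\frac\lambda{|z|}\Big)^{n+\alpha}g\Big(\frac{\lambda^2z}{|z|^2}\Big)\Big]dz,
\end{equation}
where
\[
G(y,z)=|y-z|^{\alpha-n}\big(1-(1+\vartheta)^{\frac{\alpha-n}2}\big),\qquad \vartheta=\frac{(|y|^2-\lambda^2)(|z|^2-\lambda^2)}{\lambda^2|y-z|^2}.
\]
Thus $G$ is comparable to $|y-z|^{\alpha-n}\min\{1,\vartheta\}$. If $\lambda<|y|<R<|z|$, then $\min\{1,\vartheta\}$ is comparable to $\psi(y):=\min\{1,|y|^2\lambda^{-2}-1\}$, because $|y-z|\le2|z|$, and $|y-z|\ge|z|/2$ when $\psi(y)<1$. Also $\int_{|z|>R}|y-z|^{\alpha-n}|z|^{-n-\alpha}dz\le CR^{-n}$. So the part of \eqref{ms} with $|z|>R$ is at least
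\[
\psi(y)\big(c\,t_k(R)-C\Lambda^{n+\alpha}R^{-n}\big).
\]
We suppose that this is positive and derive a contradiction.

Let $\Sigma_\lambda:=\{\lambda<|y|<R\}$ and $N_\lambda:=\Sigma_\lambda\cap\{v<v_\lambda\}$. In $\Sigma_\lambda$ we have $v_\lambda\le C_0$, and the bracket in \eqref{ms} equals $v^{p-1}-(\lambda/|z|)^\tau v_\lambda^{p-1}\ge v^{p-1}-v_\lambda^{p-1}$. Hence, for $y\in\Sigma_\lambda$,
\[
(v_\lambda-v)(y)<C\int_{N_\lambda}\frac{(v_\lambda-v)(z)}{|y-z|^{n-\alpha}}dz\le C|N_\lambda|^{\frac\alpha n}\sup_{\Sigma_\lambda}(v_\lambda-v)_+ .
\]
So either $|N_\lambda|\ge c$, or $v_\lambda<v$ in $\Sigma_\lambda$. Consider the set of $\lambda\in(0,\Lambda]$ with $N_\lambda=\emptyset$. It is relatively closed. It is relatively open, since the strict inequality implies $|N_{\lambda'}|\to0$ as $\lambda'\to\lambda$. It is nonempty, since $|N_\lambda|\to0$ as $\lambda\to0$. So it contains $\Lambda$, contradicting \eqref{fail}.
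\end{proof}

\begin{lemma}\label{Lpt}
Let $v=Ig$ with $0\le g\le v^{p-1}$, and let $|y|=R\ge2$. Suppose that $v\le C_0$ in $B_1\cup B_{R/2}(y)$, and that $\int_{|z|>\rho}g|z|^{\alpha-n}\le C_0\rho^{-n}$ for $1\le\rho\le R/2$. Then $\int_{B_{2R}}g\le C$ and $v(y)\le CR^{\alpha-n}$, with $C=C(n,\alpha,C_0)$.
\end{lemma}

\begin{proof}
We have $\int_{\rho<|z|<4\rho}g\le C\rho^{-\alpha}$ for $1\le\rho\le R/2$, which gives the first claim. Let $m_j:=\sup\{v(x):|x-y|<2^{-j}R\}\le C_0$ for $j\ge1$. Apply the elementary bound $Ih\le C\|h\|_\infty^{1-\alpha/n}\|h\|_1^{\alpha/n}$ to the restriction $h$ of $g$ to $B_{2^{-j}R}(y)$. The rest of $g$ contributes at most $C_jR^{\alpha-n}$ to $v$ in $B_{2^{-j-1}R}(y)$. Since $(p-1)(1-\frac\alpha n)\ge1$, we get
\[
m_{j+1}\le CR^{-\alpha^2/n}m_j+C_jR^{\alpha-n}.
\]
A fixed number of iterations finishes the proof.
\end{proof}

\begin{lemma}\label{Lloc}
There are $\tau_0>0$, $M>2^n$ and $C$, depending only on $n,\alpha$, with the following property. If $0\le\tau\le\tau_0$, $u$ is a solution on a bounded open set containing $B_{40}$, and $u(0)\ge M$, then
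\[
u\le1\ \text{ in }\{1\le|y|\le9\},\qquad \int_{|y|>1}\frac{f(y)}{|y|^{n-\alpha}}dy\le C\Big(\int_{B_1}f\Big)^{p-1}.
\]
\end{lemma}

\begin{proof}
It is enough to prove both bounds along a subsequence of any sequence of solutions with $\tau\to0$ and $u(0)\to\infty$. Let $\zeta$ maximize $(20-|y|)^su(y)$ in $B_{20}$, and let $\mu=u(\zeta)^{-1/s}$. Then $(20-|\zeta|)/\mu\to\infty$, and $u\le Cu(\zeta)$ in $B_{19}\cup B_{(20-|\zeta|)/2}(\zeta)$. Lemma \ref{Ltail} applies to $\mu^su(\zeta+\mu\,\cdot)$ with $R_k=20/\mu$. By Lemma \ref{Lpt},
\[
u(y)\le C\mu^{n-\alpha-s}|y-\zeta|^{\alpha-n}\quad\text{if }|y-\zeta|\ge2\mu\text{ and }B_{|y-\zeta|/2}(y)\subset B_{19}.
\]
Taking $y=0$ shows that $\zeta\to0$. The same estimate then gives $u\to0$ uniformly in $\{1\le|y|\le9\}$. By Lemma \ref{Ltail}, the left side of the second bound is at most $C\mu^{n-s}$. By (F4), $\int_{B_1}f\ge c\mu^{n-\alpha-s}$, and so $(\int_{B_1}f)^{p-1}\ge c\mu^{n-s-\tau}\ge c\mu^{n-s}$.
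\end{proof}

We return to the Lipschitz domain $\Omega$. Let $d(x):=\operatorname{dist}(x,\partial\Omega)$ and
\[
H_r(x):=\int\frac{f(y)\,dy}{(r+|x-y|)^{n-\alpha}},\qquad H(x):=H_{d(x)}(x).
\]
Clearly $u\ge H_r(x)$ in $B_r(x)$. For $x\in\overline\Omega$ and $r\le1$ this gives $H_r(x)\ge cr^\alpha H_r(x)^{p-1}$, that is,
\begin{equation}\label{Hr}
H_r(x)\le Cr^{-s}.
\end{equation}
We also have the Harnack inequality
\begin{equation}\label{harn}
u\le C_0r^{-s}\text{ in }B_r(x)\quad\Longrightarrow\quad u(x)\le C(C_0)H_r(x).
\end{equation}
Indeed, scale to $B_r(x)=B_1$, let $y$ maximize $(1-|y|)^{n-\alpha}u(y)$ there, and put $\rho=1-|y|$. Splitting the integral at $|z-y|=\delta\rho$ gives $u(y)\le C\delta^\alpha u(y)+C(\delta\rho)^{\alpha-n}H_1(0)$. Now take $\delta$ small.

\begin{lemma}\label{Lbd}
Every solution with $0\le\tau\le\tau_0$ satisfies
\[
\int_{\partial\Omega\cap B_r(\bar x)}u^p\le C(n,\alpha,\Omega)\,r^{n-1}H_r(\bar x)^p\qquad\text{for }\bar x\in\partial\Omega,\ 0<r\le1.
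\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} We isolate the bubbles. Let $\varrho(x):=d(x)/40$ and $\mathcal B:=\{x\in\Omega:\varrho(x)^su(x)\ge M\}$. Choose a maximal family of points $y_i\in\mathcal B$ for which the balls $4B^i$ are disjoint, where $tB^i:=B_{t\varrho(y_i)}(y_i)$. It is finite, since $u$ is bounded.

By maximality, and since $\varrho$ is $\frac1{40}$-Lipschitz, $\mathcal B\subset\bigcup9B^i$. By Lemma \ref{Lloc}, rescaled, $\varrho^su\le2^s<M$ in $9B^i\setminus B^i$. Hence $\mathcal B\subset\bigcup B^i$. If $x\in\mathcal G:=\Omega\setminus\bigcup2B^i$, then $B_{\varrho(x)/2}(x)$ meets no $B^i$, and \eqref{harn} gives
\begin{equation}\label{good}
u\le CH\quad\text{in }\mathcal G.
\end{equation}
The second bound of Lemma \ref{Lloc}, rescaled, gives
\begin{equation}\label{core}
\int_{2B^i}f(x)\int_{\R^n\setminus3B^i}\frac{f(y)}{|x-y|^{n-\alpha}}dydx\le C\varrho(y_i)^nH(y_i)^p\le C\int_{2B^i}H^p.
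\end{equation}

\textbf{Step 2.} We use a vector field which is constant near each bubble. Fix a smooth compactly supported field $N$ with $N\cdot\nu\ge c$ a.e.\ on $\partial\Omega$, and let $w(x):=(1+|x-\bar x|/r)^{-4n}$. Let $\Pi$ be the identity outside $\bigcup4B^i$, and
\[
\Pi(x):=y_i+4\big(|x-y_i|-3\varrho(y_i)\big)_+\frac{x-y_i}{|x-y_i|}\quad\text{in }4B^i.
\]
Then $\Pi$ is $4$-Lipschitz. Moreover $w\circ\Pi\le Cw$, since $|\Pi(x)-x|\le|x-\bar x|/2$. So $X:=(wN)\circ\Pi$ equals $wN$ on $\partial\Omega$, is constant in each $3B^i$, and satisfies
\[
|X(x)-X(y)|\le Cr^{-1}\big(w(x)+w(y)\big)|x-y|.
\]
In the identity $P(X)=0$, pairs $x,y$ in the same ball $3B^i$ do not contribute. By symmetry in $x,y$, \eqref{good} and \eqref{core},
\begin{equation}\label{rel}
\begin{split}
\int_{\partial\Omega}wu^p&\le\frac Cr\int_{\mathcal G}wu^p+\frac Cr\sum_i\int_{2B^i}\int_{\R^n\setminus3B^i}\frac{w(x)f(x)f(y)}{|x-y|^{n-\alpha}}dydx\\
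&\le\frac Cr\int_\Omega wH^p.
\end{split}
\end{equation}

\textbf{Step 3.} Let $0<\delta<1$. The set $\partial\Omega\cap B_{2d(x)}(x)$ has measure at least $cd(x)^{n-1}$, and $u\ge cH(x)$ on it. By Fubini's theorem,
\[
\int_{\Omega\cap\{d<\delta r\}}wH^p\le C\int_{\partial\Omega}w(y)u^p(y)\int_{|x-y|<2\delta r}\frac{dx}{|x-y|^{n-1}}\,dS_y\le C\delta r\int_{\partial\Omega}wu^p.
\]
For a fixed small $\delta$, this part is absorbed by the left side of \eqref{rel}. Where $d\ge\delta r$ we have $H(x)\le C(1+|x-\bar x|/r)^{n-\alpha}H_r(\bar x)$. As $(n-\alpha)p\le2n$, this region contributes at most $Cr^nH_r(\bar x)^p$ to $\int_\Omega wH^p$.
\end{proof}

\begin{proof}[\bf Proof of (i) of Theorem \ref{T1} and of \eqref{upper} for $\alpha<n$]
Let $R_k:=d(x_k)/\mu_k$ and $\rho:=1+R_k$, and suppose that $d(x_k)\to0$. Fix $L\ge1$. Apply Lemma \ref{Lbd} at a boundary point nearest to $x_k$, with $r=L\rho\mu_k$. By \eqref{lower}, $v_k\ge c\rho^{\alpha-n}$ on a piece of $\partial\Omega_k$ of measure $c\rho^{n-1}$ around the rescaled point. Thus, for large $k$,
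\begin{equation}\label{Lineq}
c\le L^{n-1}\big(\rho^{n-\alpha}h_k\big)^{p},\qquad h_k:=\int\frac{g_k(z)\,dz}{(L\rho+|z|)^{n-\alpha}},
\end{equation}
with $c$ independent of $L$.

If $R_k$ is bounded, \eqref{Hr} gives $h_k\le CL^{-s}$. Since $sp\ge n$, we get $c\le C/L$. If $R_k\to\infty$, Lemmas \ref{Ltail} and \ref{Lpt} give
\[
h_k\le(L\rho)^{\alpha-n}\int_{B_{R_k}}g_k+t_k(R_k)\le C(L\rho)^{\alpha-n}+C\rho^{-n}.
\]
Letting $k\to\infty$ in \eqref{Lineq}, we get $c\le CL^{-n-1}$. Both conclusions are false for large $L$, so $x_0\in\Omega$.

Now $B_{c/\mu_k}\subset\Omega_k\subset B_{C/\mu_k}$. Hence Lemma \ref{Ltail} gives $t_k(R)\le CR^{-n}$ for all $R\ge1$. Also $v_k\le C$ in $\R^n$, because $g_k$ is bounded in $L^1\cap L^\infty$. Lemma \ref{Lpt} yields \eqref{upper}.
\end{proof}

\section{Blowup behaviour for $\alpha>n$}

\begin{proof}[\bf Proof of (i) of Theorem \ref{T1} and of \eqref{upper} for $\alpha>n$]
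Here $\tau_k$ may have either sign. Since $\int g_k|y|^{\alpha-n}=1$ and $g_k\le1$, we have $\int g_k\le C$, and \eqref{upper} follows. Together with \eqref{lower}, this shows that $u_k^p$ is comparable to a constant multiple of $(\mu_k+|x-x_k|)^{\tau-2n}$.

Suppose that $x_0\in\partial\Omega$. There are a ball $B$ centered at $x_0$ and a vector $e$ such that $e\cdot\nu\ge c$ a.e.\ on $\partial\Omega\cap B$. Then
\begin{equation}\label{push}
\int_{\partial\Omega\cap B}\frac{e\cdot\nu}{(\mu_k+|x-x_k|)^{2n-\tau}}\ge c\,(\mu_k+d(x_k))^{\tau-n-1}\to\infty,
\end{equation}
while the integrand is bounded on $\partial\Omega\setminus B$. This contradicts the identity $\int_{\partial\Omega}u_k^p\,e\cdot\nu=0$ from \eqref{poh}.
\end{proof}

\section{Blowup point and blowup rate}

From now on the two ranges of $\alpha$ are treated together. The divergence theorem in $\R^n\setminus\Omega$ gives, for $\xi\in\Omega$,
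\begin{equation}\label{Phi}
\int_{\partial\Omega}\frac{\nu}{|x-\xi|^{2n}}=\nabla\Phi(\xi),\qquad\int_{\partial\Omega}\frac{(x-\xi)\cdot\nu}{|x-\xi|^{2n}}=n\Phi(\xi).
\end{equation}

\begin{proof}[\bf Proof of (ii) and (iii) of Theorem \ref{T1}]
By (F4), \eqref{lower}, \eqref{upper} and dominated convergence, a subsequence of $v_k$ converges locally uniformly to a function as in (F1). The limit has the extreme value $1$ at the origin, so it is $U$.

The dilation identity in \eqref{poh} says that $\frac\tau2\int_{\Omega_k}v_k^p=\int_{\partial\Omega_k}v_k^p\,z\cdot\nu$. Thus $|\tau_k|\le C\mu_k^{n-\tau_k}$, and $\mu_k^{\tau_k}\to1$. It follows that $g_k/F=\mathbf 1_{\Omega_k}U^{p-p_\alpha}(v_k/U)^{p-1}$ is bounded and tends to $1$ pointwise. By (F3), $v_k/U=T(g_k/F)\to1$ uniformly. This is (ii).

By (ii),
\[
\Big(\frac{u_k(x)}{u_k(x_k)}\Big)^p=(1+o(1))\frac{(\ell\mu_k)^{2n}}{|x-x_0|^{2n}}\ \text{ on }\partial\Omega,\qquad\int_\Omega\Big(\frac{u_k}{u_k(x_k)}\Big)^p=(E+o(1))\mu_k^n.
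\]
Insert this in \eqref{poh} with $\xi=x_0$, and use \eqref{Phi}. We obtain $\nabla\Phi(x_0)=0$ and $\frac12E\tau_k\mu_k^{-n}\to n\ell^{2n}\Phi(x_0)$. Since $\mu_k^nu_k(x_k)^{p_\alpha}=\mu_k^{O(\tau_k)}\to1$, this proves (iii).
\end{proof}

For Theorem \ref{T2}, let $\Omega$ be any bounded open set, and put $J_q(f):=p\log(Q_q(f)/S)$. Recall that $p<0$ when $\alpha>n$. So in both ranges $J_{q_\alpha}\le0$, and extremal energy solutions maximize $J_q$. We need the following expansion.

\begin{lemma}\label{Lexp}
Let $\tau_k\to0^+$, $\xi_k\in\R^n$ and $\mu_k>0$. Let $f_k=h_k((\cdot-\xi_k)/\mu_k)$ vanish outside $\Omega$, where $0\le h_k\le CF$ and $h_k/F\to1$ in $\omega$-measure. Put $\Phi_k:=\int_{\R^n\setminus\Omega}(\ell^2\mu_k^2+|y-\xi_k|^2)^{-n}dy$. Then
\[
J_{q_k}(f_k)\le\tau_k\log\mu_k-(1+o(1))\frac An\mu_k^n\Phi_k+C_*\tau_k+o(\tau_k),
\]
where $C_*\in\R$ depends only on $n,\alpha$. Equality holds if $h_k=F$ in $(\Omega-\xi_k)/\mu_k$.
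\end{lemma}

\begin{proof}
By scaling, $J_q(f_k)=\tau\log\mu_k+J_q(h_k)$. By the mean value theorem in $q$ and dominated convergence,
\[
J_{q}(h_k)-\frac p{p_\alpha}J_{q_\alpha}(h_k)=2p\log\frac{\|h_k\|_{q_\alpha}}{\|h_k\|_q}=C_*\tau+o(\tau).
\]
Let $\tilde h_k$ be the restriction of $F$ to the complement of $(\Omega-\xi_k)/\mu_k$, and let $\varepsilon_k:=\int\tilde h_kU=\ell^{2n}\mu_k^n\Phi_k$. By the hypothesis and (F3), $\varepsilon_k\to0$, and $Ih_k/U\to1$, $I\tilde h_k/U\to0$ uniformly. So adding $\tilde h_k$ to $h_k$ increases $\int h_kIh_k$ by $(2+o(1))\varepsilon_k$, and $\int h_k^{q_\alpha}$ by $\varepsilon_k$. Both integrals tend to $E$. Hence
\[
J_{q_\alpha}(h_k)=J_{q_\alpha}(h_k+\tilde h_k)-(2+o(1))\varepsilon_k/E.
\]
The first term on the right is nonpositive, and it vanishes if $h_k+\tilde h_k=F$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
\textbf{Step 1.} The function $\Phi$ is lower semicontinuous, so it attains a minimum $m\in(0,\infty)$ on $\overline\Omega$. Test with the restriction to $\Omega$ of $F$, centered at a minimum point and with scale $(\tau_k/(Am))^{1/n}$. The equality case of Lemma \ref{Lexp} shows that $f_k=\mathbf 1_\Omega u_k^{p_k-1}$ satisfies
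\begin{equation}\label{test}
J_{q_k}(f_k)\ge\frac{\tau_k}n\Big(\log\frac{\tau_k}{Am}-1\Big)+C_*\tau_k+o(\tau_k).
\end{equation}
The equation gives $J_q(f_k)=(2-p)\log\int_\Omega u_k^p-p\log S$. Also $E_k:=\int_{\Omega_k}v_k^p=\mu_k^{\tau/(p-2)}\int_\Omega u_k^p$, and $\mu_k\le C$. Hence, for $\alpha<n$,
\begin{equation}\label{en}
\int_\Omega u_k^p\le E+o(1),\qquad\mu_k^{\tau/(p-2)}\le1+o(1),\qquad E_k\le E+o(1).
\end{equation}
For $\alpha>n$ all three inequalities are reversed.

\textbf{Step 2.} We identify the limit. Along a subsequence, $v_k\to v$ locally uniformly and $\mathbf 1_{\Omega_k}\to\chi$ weakly$^*$ in $L^\infty$, with $0\le\chi\le1$. Put $g=\chi v^{p_\alpha-1}$ and $E_\infty=\int\chi v^{p_\alpha}$.

Let $\alpha<n$. As $\int g_k^q=E_k\le C$, H\"older's inequality shows that $\int_{|y|>R}g_k|y|^{\alpha-n}\to0$ as $R\to\infty$, uniformly in $k$. So $v=Ig$, and $0<\int g^{q_\alpha}\le E_\infty\le E$. Therefore $Q_{q_\alpha}(g)\ge E_\infty^{-\alpha/n}\ge S$.

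Let $\alpha>n$. Then \eqref{upper} holds as in Section 3. By H\"older's inequality and $\int g_k|y|^{\alpha-n}=1$,
\[
\int_{|y|>R}g_k^q\le\Big(\int_{|y|>R}|y|^{\tau-2n}\Big)^{1-q}.
\]
As $E_k\ge E-o(1)$, we deduce that $\int_{B_R}g_k\ge c$ for some fixed $R$. Since $g_k\le1$, this gives \eqref{lower}. We may thus pass to the limit and get $v=Ig$ and $\int g^{q_\alpha}\ge E_\infty=\lim E_k\ge E$. Therefore $Q_{q_\alpha}(g)\le E_\infty^{-\alpha/n}\le S$.

In both cases (F2) forces equality throughout. So $\chi^{q_\alpha}=\chi$ and $g>0$, which means $\chi=1$. Hence $\mu_k\to0$ and $v=U$. Moreover $E_k\to E$, and then $\mu_k^{\tau_k}\to1$ by \eqref{en} or its reverse.

\textbf{Step 3.} The function $w_k:=v_k/U$ is bounded for each $k$. It solves $w_k=T(\kappa_kw_k^{p-1})$, where $\kappa_k:=\mathbf 1_{\Omega_k}U^{p-p_\alpha}$ is uniformly bounded and tends to $1$ in measure. By (F3), \eqref{profile} follows once $w_k^{p-1}\le C$. For $\alpha>n$ this is \eqref{lower}.

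For $\alpha<n$ we use a Brezis-Kato type argument, as in \cite{Li04,Guo}. We have $\int\kappa_kw_k^pd\omega\to1$, and $w_k\to1$ locally uniformly. So $\int_{\{w_k>2\}}\kappa_kw_k^pd\omega\to0$. Since $(p-2)n/\alpha\le p$, the function $V_k:=\kappa_kw_k^{p-2}\mathbf 1_{\{w_k>2\}}$ tends to $0$ in $L^{n/\alpha}(\omega)$. From $w_k\le C+T(V_kw_k)$ and the HLS inequality on $\mathbb S^n$,
\[
\|w_k\|_r\le C+C_r\|V_k\|_{n/\alpha}\|w_k\|_r\qquad\text{for }\tfrac n{n-\alpha}<r<\infty.
\]
Thus $w_k$ is bounded in each $L^r(\omega)$, and H\"older's inequality in the equation gives $w_k\le C$.

\textbf{Step 4.} Lemma \ref{Lexp} now applies with $h_k=g_k$ and $\xi_k=x_k\to x_0$. Put $b_k:=A\mu_k^n\Phi_k/\tau_k$. Comparing with \eqref{test}, we find
\[
\log\frac{\Phi_k}m+\big[(1+o(1))b_k-1-\log b_k\big]\le o(1).
\]
By Fatou's lemma, $\liminf\Phi_k\ge\Phi(x_0)\ge m$. The bracket also has a nonnegative lower limit. Hence $\Phi_k\to\Phi(x_0)=m$ and $b_k\to1$, which gives \eqref{rate}.
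\end{proof}

\section{Existence and uniqueness of blowup solutions}

We use a Lyapunov-Schmidt reduction with the multipliers placed in the coefficient, an idea of Chang and Yang \cite{CY}. The reduced equations are then the identities \eqref{poh}. For local uniqueness in elliptic problems, and the use of Pohozaev identities for that purpose, see \cite{Gl,DLY}.

Let $\theta=(\xi,\lambda)$ vary in a compact subset of $\Omega\times(0,\infty)$, let $\tau\to0^+$, and put $\mu:=(\tau/\lambda)^{1/n}$. All estimates are uniform in $\theta$. We transfer $U,Y,T,\omega$ to the variable $x$ by $z=(x-\xi)/\mu$. Let
\[
\rho:=|Y-Y(\infty)|=2\ell(\ell^2+|z|^2)^{-1/2},\qquad\kappa:=\mathbf 1_\Omega U^{p-p_\alpha}=\mathbf 1_\Omega(2/\rho)^\tau.
\]
For $\phi\in C(\R^n\cup\{\infty\})$ and $a\in\R^{n+1}$, set $u:=\mu^{-s}U(1+\phi)$ and $K:=1+a\cdot Y$. Consider the problem
\begin{equation}\label{aux}
\phi=Tg,\qquad\int\phi Yd\omega=0,\qquad\text{where } g:=\kappa K(1+\phi)^{p-1}-1.
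\end{equation}
The first equation means that $u=I(\mathbf 1_\Omega Ku^{p-1})$.

\begin{lemma}\label{Lred}
There is $\delta>0$ such that, for small $\tau$, \eqref{aux} has exactly one solution with $\|\phi\|_\infty+|a|\le\delta$. It is $C^1$ in $\theta$. With derivatives taken at fixed $x$,
\[
\|\phi\|_\infty+|a|+\|\partial_\lambda\phi\|_\infty+|\partial_\lambda a|=o(1),\qquad\|\partial_\xi\phi\|_\infty+|\partial_\xi a|\le C.
\]
Moreover, the oscillations of $\partial_\xi\phi$ and $\partial_\xi K$ over $\partial\Omega$ are $o(1)$.
\end{lemma}

\begin{proof}
Let $\mathcal L(\phi,a):=\big(\phi-T[(p_\alpha-1)\phi+a\cdot Y],\int\phi Yd\omega\big)$. By (F3), $\mathcal L$ is an injective compact perturbation of the identity. So it is an isomorphism of $C(\mathbb S^n)\times\R^{n+1}$, and also of $L^1(\omega)\times\R^{n+1}$. Problem \eqref{aux} reads
\[
(\phi,a)=\mathcal L^{-1}(T\mathcal R,0),\qquad\mathcal R:=g-(p_\alpha-1)\phi-a\cdot Y.
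\]
We have $|\kappa-1|\le C\tau\log(2/\rho)+\mathbf 1_{\{\rho\le C\mu\}}$. Hence
\[
\|T|\kappa-1|\|_\infty=o(1),\qquad\|\kappa-1\|_1+\|\rho^n(\kappa-1)\|_\infty\le C\mu^n.
\]
The map $(\phi,a)\mapsto\mathcal L^{-1}(T\mathcal R,0)$ is therefore $o(1)$ at the origin, and has Lipschitz constant $C\delta+o(1)$ on the $\delta$-ball. This gives a unique fixed point, and it is $o(1)$. As an operator in the variable $x$,
\[
Th=\mu^{-\alpha}U^{-1}I(U^{p_\alpha-1}h)
\]
depends smoothly on $\theta$, and so do $\kappa$, $Y$ and $\omega$. The implicit function theorem gives the $C^1$ dependence.

Next we prove a weighted bound. Since $|\mathcal R|\le C|\kappa-1|+o(1)(|\phi|+|a|)$, the isomorphism on $L^1$ gives $\|\phi\|_1+\|g\|_1+|a|\le C\mu^n$. Split the integral $Tg$ at distance $\eta\rho$ from the point of evaluation on $\mathbb S^n$. This gives
\[
\|\rho^n\phi\|_\infty\le C\eta^\alpha\|\rho^ng\|_\infty+C_\eta\|g\|_1.
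\]
As $|g|\le C(|\kappa-1|+|\phi|+|a|)$, a small $\eta$ yields $\rho^n(|\phi|+|g|)\le C\mu^n$. Since $\phi$ and $g$ are bounded,
\begin{equation}\label{wt}
|\phi|+|g|\le C\mu/\rho.
\end{equation}

Let a prime denote $\partial_{\xi_j}$ or $\partial_\lambda$, and let $Z:=U'/U$. Differentiating \eqref{aux}, we get
\begin{gather}
\phi'=-\Big(Z+\alpha\frac{\mu'}\mu\Big)\phi+T\big[(p_\alpha-1)Zg+g'\big],\label{der}\\
\int\phi'Yd\omega=-\int\phi(Y'+p_\alpha ZY)d\omega.\nonumber
\end{gather}
The terms containing $(\phi',a')$ form an operator $\mathcal L+o(1)$. The remaining part of $g'$ is bounded by $C\mu^n(|Z|+|Y'|)$. For $\partial_\lambda$ we have $|Z|+|Y'|+|\mu'/\mu|\le C$, so the data are $o(1)$ by (F3). For $\partial_{\xi_j}$ we have $\mu'=0$ and $|Z|+|Y'|\le C\rho/\mu$, so the data are bounded by \eqref{wt}. This proves the bounds on the derivatives.

Finally, take $\partial_{\xi_j}$ and restrict to $\partial\Omega$, where $\rho\le C\mu$. There the first term in \eqref{der} is $o(1)$. The second is $T$ applied to a bounded function, so by compactness of $T$ it differs by $o(1)$ from its value at $\infty$. Likewise $K'=a'\cdot Y(\infty)+o(1)$ on $\partial\Omega$.
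\end{proof}

Define $\mathcal F=(\mathcal F_1,\mathcal F_2)(\theta)\in\R^n\times\R$ by dividing the quantities \eqref{poh} by $\mu^{-sp}(\ell\mu)^{2n-\tau}$. Explicitly, with $W:=(\ell^2\mu^2+|x-\xi|^2)^{\frac\tau2-n}K(1+\phi)^p$,
\[
\mathcal F_1=\int_{\partial\Omega}W\nu,\qquad\mathcal F_2=\int_{\partial\Omega}W(x-\xi)\cdot\nu-\frac{n\lambda}A(\ell\mu)^\tau\int(1+g)(1+\phi)d\omega.
\]
By \eqref{Phi},
\begin{equation}\label{F}
\mathcal F(\theta)=\big(\nabla\Phi(\xi),\ n\Phi(\xi)-n\lambda/A\big)+o(1).
\end{equation}
We claim that $\mathcal F(\theta)=0$ if and only if $a=0$, in which case $u$ solves \eqref{eq}. By Lemma \ref{Lpoh}, $\mathcal F=0$ means that $\int_\Omega u^pX\cdot\nabla(a\cdot Y)=0$ for $X=\mu e_1,\dots,\mu e_n,x-\xi$. The matrix of this linear system in $a$ converges to
\begin{equation}\label{mat}
\Big(\int_{\R^n}U^{p_\alpha}X\cdot\nabla Y_i\,dz\Big),\qquad X=e_1,\dots,e_n,z,\quad1\le i\le n+1.
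\end{equation}
This matrix is diagonal by parity. Its entries are $-\int Y_j\partial_jU^{p_\alpha}>0$ and $\int U^{p_\alpha}z\cdot\nabla Y_{n+1}<0$, which proves the claim.

\begin{proof}[\bf Proof of (i) of Theorem \ref{T3}]
Choose $0<\lambda_1<A\Phi<\lambda_2$ on $\overline V$. By \eqref{F}, the degree of $\mathcal F$ on $V\times(\lambda_1,\lambda_2)$ is $-\deg(\nabla\Phi,V,0)\ne0$ for small $\tau$. A zero of $\mathcal F$ gives a solution $u=(1+o(1))\mu^{-s}U$, whose extremum point is within $o(\mu)$ of $\xi$. Any limit of $\xi$ is a zero of $\nabla\Phi$ in $\overline V$, and hence lies in $V$.
\end{proof}

\begin{proof}[\bf Proof of (ii) of Theorem \ref{T3}]
Let $u_k$ blow up at the nondegenerate critical point $x_0$. By \eqref{profile}, the maps
\[
(\zeta,t)\mapsto\int\Big(\frac{t^{s_k}v_k(\zeta+tz)}{U(z)}-1\Big)Y(z)\,d\omega(z)
\]
converge uniformly near $(0,1)$, and the limit vanishes at $(0,1)$. Its differential there is invertible, because $\partial_j\log U$ and $\frac{n-\alpha}2+z\cdot\nabla\log U$ are nonzero multiples of $Y_j$ and $Y_{n+1}$. By degree theory, the maps have zeros $(\zeta_k,t_k)\to(0,1)$. With $\xi=x_k+\mu_k\zeta_k$ and $\mu=t_k\mu_k$, the function $u_k$ gives a small solution of \eqref{aux} with $a=0$. So $u_k$ is determined by a zero $\theta_k$ of $\mathcal F$, and $\theta_k\to\theta_0:=(x_0,A\Phi(x_0))$ by \eqref{rate}.

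By Lemma \ref{Lred}, $\partial_\xi\log(K(1+\phi)^p)=b+o(1)$ on $\partial\Omega$, where the vector $b$ is bounded and independent of $x$. Hence
\[
\partial_\xi\mathcal F_1=D^2\Phi(\xi)+\mathcal F_1\otimes b+o(1),\qquad\partial_\lambda\mathcal F_1=o(1).
\]
Write the last integral in $\mathcal F_2$ as $1+\int(g+\phi+g\phi)d\omega$. By Lemma \ref{Lred} and \eqref{wt}, its $\xi$-derivative is $O(1)$ and its $\lambda$-derivative is $o(1)$. As $\theta\to\theta_0$ and $\tau\to0$ we have $\mathcal F_1\to0$, and so
\[
D\mathcal F(\theta)=\begin{pmatrix}D^2\Phi(x_0)+o(1)&o(1)\\O(1)&-n/A+o(1)\end{pmatrix}.
\]
The average of this matrix over the segment joining two zeros near $\theta_0$ is invertible. So the two zeros coincide.
\end{proof}

\begin{proof}[\bf Proof of (iii) and (iv) of Theorem \ref{T3}]
By \eqref{Phi} and the estimate \eqref{push} with $\mu_k=\tau=0$, $\nabla\Phi\ne0$ near $\partial\Omega$. So in (iii) there are finitely many critical points. By (i), each of them carries a family of solutions. Any further solutions along a sequence $\tau_k\to0^+$ would, by Theorem \ref{T1}, have a subsequence blowing up at one of these points, contrary to (ii). If $\Omega$ is star-shaped about $\xi$, then $\int_{\partial\Omega}u^p(x-\xi)\cdot\nu>0$, and \eqref{poh} excludes $\tau=0$, as in \cite{DZ,DGZ}. This proves (iii).

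A bounded convex domain is Lipschitz and star-shaped, and $\Phi\to\infty$ at its boundary. For (iv) it thus suffices to show that $D^2\Phi>0$. The function $R(x,e):=\sup\{t:x+te\in\Omega\}$ is bounded and concave in $x$. In polar coordinates,
\[
\Phi(x)=\frac1n\int_{\mathbb S^{n-1}}R(x,e)^{-n}de,\qquad\int_\Omega(y-x)dy=\frac1{n+1}\int_{\mathbb S^{n-1}}R(x,e)^{n+1}e\,de.
\]
Let $R_\pm=R(x\pm h,\cdot)$. The second formula gives $|h|\le C\int|R_+-R_-|$. Since $R(x,\cdot)\ge\frac12(R_++R_-)$, and $t^{-n}$ is decreasing and uniformly convex on $(0,\operatorname{diam}\Omega]$, the first gives
\[
\Phi(x+h)+\Phi(x-h)-2\Phi(x)\ge c\int(R_+-R_-)^2\ge c|h|^2.\qedhere
\]
\end{proof}

\section{Blowup at the boundary}

\begin{proof}[\bf Proof of (i) of Theorem \ref{T4}]
Let $D$ be the shell $\{1\le|z|\le2\}$ with a thin open cone removed, and let $\Psi(z):=\int_D|z-y|^{-2n}dy$. For the full shell, this function is radial and strictly subharmonic in $B_1$. So $z\cdot\nabla\Psi>0$ on $\{|z|=\frac12\}$ if the cone is thin enough. The set
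\[
\Omega:=B_1\setminus\Big(\{0\}\cup\bigcup_{j\ge3}(2^{-j}e_1+4^{-j}D)\Big)
\]
is a domain of finite perimeter, and $4^{-j(n+1)}\nabla\Phi(2^{-j}e_1+4^{-j}z)\to\nabla\Psi(z)$ uniformly for $|z|\le\frac12$. Thus $\nabla\Phi$ has degree one on $V_j:=2^{-j}e_1+4^{-j}B_{1/2}$ for large $j$. The proof of (i) of Theorem \ref{T3} uses only that $\Omega$ has finite perimeter. So there are solutions blowing up in each such $V_j$, and a diagonal sequence blows up at $0\in\partial\Omega$.
\end{proof}

\begin{proof}[\bf Proof of (ii) of Theorem \ref{T4}]
Let $\mu\to0$, let $(\eta,\lambda)$ vary in a compact subset of $(0,\infty)^2$, and set
\[
\tau=-\lambda\mu^{n-\alpha},\qquad d=(\eta\mu^\alpha)^{\frac1{n+1}},\qquad\xi=(1+d)e_1.
\]
Then $d/\mu\to\infty$ and $\mu^\tau\to1$. A bar denotes reflection in $\{x_1=0\}$, and $\Omega^+:=\Omega\cap\{x_1>0\}$. We look for $u=w+\bar w$, where $w=\mu^{-s}U(1+\phi)=I(\mathbf 1_{\Omega^+}Ku^{p-1})$. This leads to \eqref{aux} with
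\[
g=\kappa K\big(1+\phi+\beta(1+\bar\phi)\big)^{p-1}-1,\qquad\kappa=\mathbf 1_{\Omega^+}(2/\rho)^\tau,\qquad\beta=\mathbf 1_{\Omega^+}\bar U/U\le1.
\]
Both $\kappa-1$ and $\beta$ are bounded and tend to $0$ in $\omega$-measure. The contraction argument of Lemma \ref{Lred} therefore gives a unique small solution $(\phi,a)=o(1)$, continuous in $(\eta,\lambda)$. By uniqueness it is symmetric about the $x_1$-axis, so $a_2=\dots=a_n=0$. Extend $K$ evenly from $\{x_1>0\}$. Then $u=If$ with $f=\mathbf 1_\Omega Ku^{p-1}$.

Let $B^\pm:=B_{1/4}(\pm e_1)$, and let $\chi\in C_c^\infty(B_{1/2}(e_1))$ equal $1$ in $B^+$. Put
\[
X_1:=(\chi-\bar\chi)e_1,\qquad X_2:=(x-\xi)\chi+(x+\xi)\bar\chi.
\]
If $P(X_1)=P(X_2)=0$, then Lemma \ref{Lpoh} and \eqref{mat} give $a_1=a_{n+1}=0$, so that $u$ solves \eqref{eq}. It remains to compute these two quantities up to $o(\mu^{n-\alpha})$.

In $\overline\Omega\setminus(B^+\cup B^-)$ we have $u^p=O(\mu^n)$. So all terms of $P(X_i)$ involving this region are negligible. By dominated convergence,
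\[
\int_\Omega Ku^p\to2E,\qquad\mu^{\frac{\alpha-n}2}f\rightharpoonup\ell^{n-\alpha}(\delta_{e_1}+\delta_{-e_1}).
\]
Hence the pairs $x,y$ in opposite balls contribute $(c_1+o(1))\mu^{n-\alpha}$ to $\iint|x-y|^{\alpha-n}f(x)f(y)=\int_\Omega Ku^p$, where $c_1=2^{1+\alpha-n}\ell^{2(n-\alpha)}$. At $(e_1,-e_1)$ we have $D_{X_1}=1$ and $D_{X_2}\to0$. For pairs in the same ball, $D_{X_1}=0$ and $D_{X_2}=1$.

On $\partial\Omega\cap B^+$ we have $u^p\le C\mu^n|x-\xi|^{-2n}$. Where $|x-\xi|=O(d)$, moreover, $Ku^p=(1+o(1))\ell^{2n}\mu^n|x-\xi|^{-2n}$ and $\nu=-e_1+o(1)$. So the boundary term of $P(X_1)$ is $-(c_2+o(1))\mu^nd^{-n-1}$, where $c_2=2\ell^{2n}\int_{\R^{n-1}}(1+|y|^2)^{-n}dy$. That of $P(X_2)$ is $O(\mu^nd^{-n})=o(\mu^{n-\alpha})$. Altogether,
\[
\mu^{\alpha-n}\big(P(X_1),P(X_2)\big)\to\big(nc_1-c_2/\eta,\ \lambda E-nc_1\big)
\]
locally uniformly in $(\eta,\lambda)$. The limit has a nondegenerate zero in $(0,\infty)^2$. By degree theory, $P(X_1)=P(X_2)=0$ is solvable for every small $\mu$. The resulting solutions satisfy $u=(1+o(1))\mu^{-s}(U+\bar U)$, with centers $\pm\xi\to\pm e_1$.
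\end{proof}

\end{document}
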